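\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Joyce conjectures beyond the almost calibrated case]{Joyce conjectures with circle symmetry beyond the almost calibrated case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mean curvature flow of compact, embedded, graded, circle-invariant Lagrangians in ALE and ALF Gibbons--Hawking spaces, with no bound on the variation of the grading. We prove that the flow can be continued for all time through finitely many neck pinches, collapses and openings of necks. It converges to the sum of special Lagrangian spheres obtained by pulling the corresponding planar arc tight around the singularities of the potential. This limit depends only on the isotopy class of the arc, and is the one predicted by the Harder--Narasimhan filtration. We thereby remove the almost calibrated hypothesis from a theorem of Lotay and Oliveira. Examples show that collapses do occur, and that openings are needed even in the almost calibrated case.
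\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}

Thomas \cite{T1} and Thomas--Yau \cite{TY} conjectured that a stable graded Lagrangian in a Calabi--Yau manifold has a special Lagrangian representative, and that mean curvature flow should find it under suitable hypotheses. Neves \cite{N2} showed that finite time singularities cannot be avoided in general. Joyce \cite{J} then proposed that the flow should continue through singularities and converge to a sum of special Lagrangians, namely the Harder--Narasimhan factors of the initial Lagrangian. For surfaces he expects three kinds of event: necks pinch off, necks are opened, and pieces representing the zero object collapse. The last kind is absent for almost calibrated Lagrangians.

Lotay and Oliveira \cite{LO1,LO2} took up these conjectures for circle-invariant Lagrangians in Gibbons--Hawking spaces, where the problem reduces to a flow of planar curves. They proved in \cite[Theorems 1.1 and 1.4]{LO2} that a compact, embedded, \emph{almost calibrated} Lagrangian of this kind flows through finitely many neck pinches and converges to a chain of special Lagrangian spheres. Since then, Lee--Tsai \cite{LT} have determined the rate of the infinite time singularities in a semi-stable case. Finite time neck pinches have been analysed without symmetry in \cite{LSS,Sz,LO3}.

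Two restrictions in \cite{LO2} have, to our knowledge, remained. First, an almost calibrated curve is a graph. Only finitely many isotopy classes of arcs contain a graph, whereas there are infinitely many classes once the plane contains three singularities of the potential. Second, a neck which has pinched is never reopened. As we shall see, the limit can then differ from the one Joyce predicts. In this article we remove both restrictions.

\subsection{Main results}

Let $X$ be an ALE or ALF hyperk\"ahler 4-manifold given by the Gibbons--Hawking ansatz, with moment map $\mu:X\to\R^3$ and a circle-invariant Calabi--Yau structure. Let $L\subset X$ be a compact, connected, embedded, graded, circle-invariant Lagrangian. Then $L=\mu^{-1}(\gamma)$ for an embedded arc $\gamma$ in a plane $P$. The arc joins two points of the finite set $S\subset P$ of images of fixed points, and otherwise avoids $S$. We place no further condition on $L$.

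Our first result describes the singularities. The word ``sheet'' is made precise in \S\ref{ss:necks}.

\begin{theorem}[Finite time singularities]\label{thm:sing}
Suppose that the mean curvature flow $L_t=\mu^{-1}(\gamma_t)$ starting at $L$ becomes singular at time $T<\infty$.
\begin{itemize}
\item[(a)] As $t\nearrow T$, $L_t$ converges to a finite union of Lagrangian spheres. The convergence is smooth away from the fixed points, where the limit is also embedded, and no area is lost.
\item[(b)] Each sheet of $L_t$ which becomes singular at a fixed point $p$ does so in one of two ways.
\begin{itemize}
\item[(i)] \emph{Neck pinch.} There is a smooth positive function $\epsilon(t)\to0$ such that, in normal coordinates at $p$, the sheet dilated by $\epsilon(t)^{-1}$ converges smoothly on compact sets to a Lawlor neck as $t\nearrow T$.
\item[(ii)] \emph{Collapse.} The sheet is not uniformly almost calibrated in any neighbourhood of $(p,T)$, and the total curvature of $\gamma_t$ drops by at least $\pi$ at time $T$.
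\end{itemize}
\end{itemize}
\end{theorem}

To describe the limit of the flow, think of the points of $S$ as pegs and pull $\gamma$ tight. The result is a polygonal path $\Gamma$, the shortest path in the homotopy class of $\gamma$. Following \cite{BDL} we call it the \emph{spine}. Cutting $\Gamma$ at every point of $S$ which it meets gives segments $\Gamma_1,\dots,\Gamma_k$. Each $L_j^\infty=\mu^{-1}(\Gamma_j)$ is an embedded special Lagrangian sphere, and the same sphere may occur several times.

\begin{theorem}[Convergence to the spine]\label{thm:main}
There is a continuous family $\{L_t\}_{t\geq0}$ of circle-invariant Lagrangian integral currents, with $L_0=L$ and with continuous non-increasing area, having the following properties.
\begin{itemize}
\item[(a)] Outside a finite set of singular times, $L_t$ is a finite union of smooth immersed graded spheres moving by mean curvature.
\item[(b)] At each singular time, either the flow has neck pinches or collapses as in Theorem~\ref{thm:sing}, or a neck is \emph{opened}. In an opening, two spheres meeting at a fixed point are joined into one, and the flow is modelled on a self-expander.
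\item[(c)] As $t\to\infty$, the grading of each sphere converges uniformly to a constant, and
$$L_t\to L_1^\infty+\dots+L_k^\infty,\qquad \mathrm{Area}(L_t)\to\sum_{j=1}^k\mathrm{Area}(L_j^\infty).$$
The first limit holds as currents and in Hausdorff distance. In particular, it depends only on the homotopy class of $\gamma$.
\item[(d)] If no three points of $S$ are collinear, then for large $t$ there are exactly $k$ spheres, and they converge smoothly to $L_1^\infty,\dots,L_k^\infty$.
\end{itemize}
\end{theorem}

The case $k=1$ is a version of the Thomas--Yau conjecture in which neither the almost calibrated condition nor flow stability is assumed.

\begin{corollary}\label{cor:TY}
Suppose that $L$ is isotopic through circle-invariant Lagrangians to an embedded special Lagrangian $L^\infty$. Then, after its last singular time, the flow in Theorem~\ref{thm:main} is a single embedded sphere, and it converges smoothly to $L^\infty$.
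\end{corollary}

Both of the events which are absent from \cite{LO2} have a role to play.

\begin{theorem}\label{thm:examples}\
\begin{itemize}
\item[(a)] There are $X$ and an almost calibrated $L$ as in Corollary~\ref{cor:TY} whose flow without openings converges to a union of two special Lagrangian spheres with different phases.
\item[(b)] In the Eguchi--Hanson space there is an $L$ whose flow without openings has a collapse.
\end{itemize}
\end{theorem}

\begin{remark}
Embedded arcs correspond to spherical objects in the 2-Calabi--Yau category of type $A$ \cite{KS}, and the configuration $S$ determines a Bridgeland stability condition on this category \cite{T2}. By \cite{BDL}, straight segments correspond to stable objects, and pulling an arc tight corresponds to taking the Harder--Narasimhan filtration. In this sense the limit in Theorem~\ref{thm:main} is the one conjectured by Joyce. Our proofs make no use of this dictionary.
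\end{remark}

\begin{remark}
Theorem~\ref{thm:main} falls short of Joyce's full conjecture in two respects. The times at which necks are opened are chosen by us, whereas in \cite{J} they are dictated by a bounding cochain; accordingly, it is the limit that we show to be canonical, and not the flow. Also, we bound the number of collapses but do not classify them. The model example is a shrinking Whitney sphere \cite{SS,V}.
\end{remark}

Our proofs start from the reduction to curves and the area formula of \cite{LO1,LO2}. In place of the almost calibrated condition we use the total curvature of the curve, localized in the spirit of Angenent \cite{Ang}. Singularities away from $S$ are excluded by a distance comparison of the type introduced by Huisken \cite{H2} and Andrews--Bryan \cite{AB}. The long-time behaviour comes from the evolution of the Lagrangian potential, an idea of Neves \cite{N1}. Finally, we show that each of our openings costs a definite amount of area, so that finitely many suffice. We do not use the classification of ancient solutions or the uniqueness of tangent flows, on which \cite{LO2} relies.

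\section{The Gibbons--Hawking ansatz and chains of arcs}

In this section we recall what we need from \cite{LO1,LO2}, and introduce the class of curves in which the flow will take place.

\subsection{Circle-invariant Lagrangians}

The metric on $X$ is $\phi^{-1}\eta^2+\phi\,\mu^*g_{\R^3}$, where $\eta$ is a connection form and
$$\phi=m_0+\sum_i\frac{1}{2|\cdot-p_i|},\qquad m_0\geq0.$$
The finitely many points $p_i$ are the images of the fixed points, and we identify the two. After a rotation, each connected invariant Lagrangian lies over a curve in a plane $P=\{\mu_3=\text{const}\}$. We identify $P$ with $\C$, with coordinate $w=x+iy$. Let $S$ be the set of those $p_i$ which lie in $P$, and put $a=\phi^{-1}|_P$. Near $p\in S$,
\begin{equation}\label{eq:a}
a=\frac{2r}{1+2rh},\qquad r=|w-p|,
\end{equation}
with $h\geq 0$ smooth. We write $B_r(S)$ for the union of the discs $B_r(p)$, $p\in S$.

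For a curve $\gamma\subset P$ let $s$ be Euclidean arclength, $\gamma'=e^{i\theta}$ the unit tangent, $N=i\gamma'$ the normal and $\kappa=\theta_s$ the curvature. The Lagrangian $\mu^{-1}(\gamma)$ has Lagrangian angle $\theta$ and area $2\pi\,\mathrm{Length}(\gamma)$. Its Laplacian on invariant functions is $\Delta=\partial_sa\partial_s$. By \cite[Proposition 4.1]{LO2}, its second fundamental form is controlled by
\begin{equation}\label{eq:A}
|A|\leq C\sqrt a\,\big(|\kappa|+|\nabla^\perp\log\phi|\big),
\end{equation}
where $\nabla^\perp$ is the part of the gradient in $\R^3$ normal to $\gamma$.

A segment starting at $p\in S$ lifts to a smooth special Lagrangian disc. In normal coordinates at $p$, the leading term of $\mu-p$ is the quadratic Hopf map $\mu_H:\C^2\to\R^3$. A line in $P$ missing the origin lifts under $\mu_H$ to a Lawlor neck.

We parametrize a smooth immersed invariant sphere equivariantly by $S^2$, and its curve by the height $z\in[0,1]$ on $S^2$. Smooth invariant functions on $S^2$ are smooth functions of $z$. Hence the curve is smooth and regular up to and including its endpoints.

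\subsection{Chains, wedges and spines}

\begin{definition}
An \emph{arc} is a regular $C^1$ curve in $P$ with endpoints in $S$, possibly equal, whose interior is smoothly embedded in $P\setminus S$, and whose total curvature $\int|\kappa|\,ds$ is finite. Its germs at the endpoints are its \emph{ends}. A \emph{chain} is a finite sequence of arcs with disjoint interiors, each starting where the previous one finishes. Its junctions are called \emph{necks}. A chain is \emph{smooth} if each arc lifts to a smooth immersed sphere and the ends at each point of $S$ have distinct tangent rays.
\end{definition}

We write $\ell$ for the length of a chain and $K$ for the sum of the total curvatures of its arcs. A small circle about $p\in S$ meets the chain in one point for each end at $p$. The next definition records on which side of $p$ the curve passed before a neck was formed.

\begin{definition}
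A \emph{marking} assigns to each neck one of the two open intervals of this circle bounded by its two ends, called its \emph{wedge}. We require that any two wedges at the same point be disjoint or nested, and that no wedge contain the first or last end of the chain. The \emph{angle} $\alpha\in[0,2\pi]$ of a neck is the limit of the angular length of its wedge as the circle shrinks.
\end{definition}

Cut a marked chain at a small distance from each neck and rejoin it along the wedge, using smaller radii for larger wedges. This produces an embedded curve, a \emph{resolution} of the chain. The \emph{class} of the marked chain is the homotopy class of a resolution, among paths with the same endpoints whose interior avoids $S$. We grade a marked chain by means of a resolution. Thus $\theta$ jumps across a neck by $\pi-\alpha$ if the wedge is on the left of the chain, and by $\alpha-\pi$ if it is on the right.

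Let $\hat P$ be the metric completion of the universal cover of $P\setminus S$. It is a simply connected Euclidean polygonal complex with finitely many shapes of cells, whose cone angles are infinite. Hence it is a CAT(0) space \cite[Chapter II.5]{BH}. So any two points are joined by a unique geodesic, and a concatenation of geodesics meeting at angles at least $\pi$ is a geodesic. A marked chain lifts to a path in $\hat P$ between two cone points, with angle $\alpha$ at each neck. Up to deck transformations, these two points depend only on the class.

\begin{definition}
The \emph{spine} of a class is the projection to $P$ of the geodesic in $\hat P$ joining these two cone points.
\end{definition}

\section{Estimates for the modified curve shortening flow}

Here we collect the estimates used in the rest of the article. None of them requires a bound on the variation of $\theta$.

\subsection{Evolution of length and total curvature}

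By \cite[Proposition 4.5]{LO1}, the spheres over a smooth chain move by mean curvature exactly when
\begin{equation}\label{eq:flow}
\partial_t\gamma=a\kappa N.
\end{equation}
A smooth solution exists for a short time, and for as long as $|A|$ stays bounded. We have
\begin{equation}\label{eq:evol}
\partial_t\,ds=-a\kappa^2ds,\qquad \partial_t\theta=\Delta\theta,\qquad \dot\ell=-D,\quad\text{where } D=\int a\kappa^2\,ds.
\end{equation}
The endpoints of an arc are interior points of its sphere, so the maximum principle for $\theta$ needs no boundary condition there. Affine functions $f$ on $P$ satisfy $\partial_tf=af_{ss}$ along the flow, so the convex hull of each arc can only shrink. Unless we say otherwise, constants may depend on $X$, $P$, the endpoints of the chain, and upper bounds for $\ell$ and $K$.

\begin{lemma}\label{lem:basic}
Let $\gamma_t$, $t\in[t_1,t_2]$, be smooth chains solving \eqref{eq:flow}. Put $\tau=t_2-t_1$ and $\Lambda=\ell(t_1)-\ell(t_2)$.
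\begin{itemize}
\item[(a)] $K$ is non-increasing. For every non-negative $f\in C^2(P)$,
$$\int_{\gamma_{t_2}}f|\kappa|\,ds\leq\int_{\gamma_{t_1}}f|\kappa|\,ds+C_f(\Lambda+\tau).$$
\item[(b)] $\sup_z|\gamma_{t_2}(z)-\gamma_{t_1}(z)|^2\leq C(\Lambda+\sqrt{\Lambda\tau})$.
\item[(c)] $|\int_{\gamma_{t_2}}\sigma-\int_{\gamma_{t_1}}\sigma|\leq C_\sigma\tau$ for every smooth $1$-form $\sigma$ on $P$.
\item[(d)] Any chain has at most $C$ arcs, and has length at most $Cr$ in any disc of radius $r$.
\end{itemize}
\end{lemma}

\begin{proof}
The speed $V=a\kappa$ vanishes at the endpoints, and $\partial_t(\kappa\,ds)=V_{ss}\,ds$. Kato's inequality and integration by parts give
$$\frac{d}{dt}\int f|\kappa|\,ds\leq\int(\partial_tf+af_{ss})|\kappa|\,ds=\int\big(2a\kappa\,\partial_Nf+a\nabla^2f(\gamma',\gamma')\big)|\kappa|\,ds.$$
The right side vanishes for $f=1$ and is at most $C_f(D+K)$ in general. This proves (a).

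For (b), let $\delta_t=|\gamma_t-\gamma_{t_1}|$. Since $ds$ decreases, $\frac{d}{dt}\int\delta_t\,ds\leq\int a|\kappa|\,ds\leq C\sqrt D$. Moreover $ds_{t_1}-ds_{t_2}$ is a positive measure of mass $\Lambda$. Hence $\int\delta_{t_2}\,ds_{t_1}\leq C(\Lambda+\sqrt{\Lambda\tau})$. On each arc, $\delta_{t_2}$ is $2$-Lipschitz in $s_{t_1}$ and vanishes at the endpoints, so this integral is at least $\frac12\sup\delta_{t_2}^2$.

Part (c) follows from $\frac{d}{dt}\int_{\gamma_t}\sigma=\int a\kappa\,d\sigma(N,\gamma')\,ds$.

For (d), an arc with distinct endpoints has length bounded below, and on a loop $\osc\theta\geq\pi$. This bounds the number of arcs. We can then cut the chain into boundedly many pieces on which $\osc\theta\leq1$. Each of these is a graph of bounded slope.
\end{proof}

We also need Huisken's monotonicity formula \cite{H1}, in its Riemannian form \cite[\S11]{W}. Embed a compact region containing the flow isometrically in a Euclidean space, and let
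$$\rho=\frac{1}{4\pi(t_0-t)}\exp\Big(-\frac{|\cdot-q|^2}{4(t_0-t)}\Big).$$
Then, for smooth $f\geq0$ on a closed surface $L_t$ moving by mean curvature and $t<t_0$,
\begin{equation}\label{eq:Huisken}
\frac{d}{dt}\int_{L_t}f\rho\leq\int_{L_t}(\partial_tf-\Delta f+Cf)\rho.
\end{equation}

\subsection{Graphical solutions}

Where the curve is a graph $y=u(x,t)$, equation \eqref{eq:flow} reads
\begin{equation}\label{eq:graph}
u_t=a\,\theta_x,\qquad\theta=\arctan u_x.
\end{equation}
Integrating gives a local form of the area formula of \cite[\S3.2]{LO2}:
\begin{equation}\label{eq:area}
\int_{x_1}^{x_2}\!\int_{u(x,t_1)}^{u(x,t_2)}\phi\,dy\,dx=\int_{t_1}^{t_2}\big(\theta(x_2,t)-\theta(x_1,t)\big)\,dt.
\end{equation}
Suppose that $|u_x|\leq M$ and $0\in S$, so that $\phi\geq1/(2|w|)$. Let $\delta=|u(x,t_2)-u(x,t_1)|$. Apply \eqref{eq:area} on an interval of length $\delta/4M$ adjacent to $x$. If both points $(x,u(x,t_i))$ lie in $B_R(0)$, we obtain
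\begin{equation}\label{eq:modulus}
|u(x,t_2)-u(x,t_1)|^2\leq C_MR\,|t_2-t_1|.
\end{equation}

The rescaling $u\mapsto\lambda^{-1}u(\lambda x,\lambda t)$ preserves \eqref{eq:modulus}. It replaces $a$ by $\lambda^{-1}a(\lambda w)$, which tends to $2|w|$ as $\lambda\to0$, smoothly away from the origin.

\begin{lemma}\label{lem:graph}
Let part of a smooth solution be a graph with $|u_x|\leq M$ for $t\in[t_1,t_2)$, and let $\tau>0$.
\begin{itemize}
\item[(a)] Suppose the graph lies over $[-b,b]$ and in a compact subset of $P\setminus S$. Then all derivatives of $u$ are bounded for $|x|\leq b/2$ and $t\geq t_1+\tau$.
\item[(b)] Suppose the graph is an end at $0\in S$, lying over $[0,b]$ with $b$ small. Then $|A|$ is bounded over $[0,b/2]$ for $t\geq t_1+\tau$.
\end{itemize}
The bounds depend only on $M$, $b$, $\tau$ and on $\phi$ near the graph.
\end{lemma}

\begin{proof}
The slope $W=u_x$ satisfies $W_t=\big(a(1+W^2)^{-1}W_x\big)_x$. In case (a) this equation is uniformly parabolic and in divergence form. The De Giorgi--Nash--Moser and Schauder estimates \cite{Li} then give the claim.

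In case (b), put $x=|\xi|^2$ with $\xi\in\R^2$. Then $W$ is a smooth function of $(\xi,t)$ and
$$W_t=\tfrac14\operatorname{div}(B\nabla W),\qquad B=\frac{a}{x(1+W^2)}.$$
By \eqref{eq:a}, $B$ is a smooth positive function of $x$, $W$ and
$$U=\frac ux=\int_0^1W(\sqrt\lambda\,\xi,t)\,d\lambda.$$
So the equation is again uniformly parabolic, and $W$ satisfies an interior H\"older estimate. Hence so do $U$ and $B$, and the Schauder estimate gives $|\nabla W|\leq C$. It follows that $|\kappa|\leq Cx^{-1/2}$ and $|u-xu_x|\leq Cx^{3/2}$. The latter bound gives $|\nabla^\perp\log\phi|\leq Cx^{-1/2}$. Since $a\leq Cx$, we conclude by \eqref{eq:A}.
\end{proof}

\begin{lemma}\label{lem:SMP}
Consider two pieces of smooth solutions, one lying weakly on one side of the other for $t\leq t_1$. Suppose that at time $t_1$ they touch at an interior point, or are ends with the same tangent ray. Then they coincide near that point for $t\leq t_1$ close to $t_1$. In particular, a smooth chain remains a smooth chain while the flow of its spheres is smooth.
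\end{lemma}

\begin{proof}
At an interior point this is the strong maximum principle for \eqref{eq:graph}. An end at $0$ can be written as $re^{i\psi(r,t)}$ with $\psi$ smooth for $r\geq0$, and
$$\psi_t=\frac ar\cdot\frac{r\psi_{rr}+2\psi_r+r^2\psi_r^3}{1+r^2\psi_r^2}.$$
The difference $v$ of two such functions satisfies $v_t=B_1(rv_{rr}+2v_r)+B_2\,rv_r+B_3v$, with bounded coefficients and $B_1\geq c>0$. Put $r=|\xi|^2$ with $\xi\in\R^4$. Then $rv_{rr}+2v_r=\frac14\Delta_{\R^4}v$ and $rv_r=\frac12\xi\cdot\nabla v$, so the strong maximum principle applies at $\xi=0$.

The last assertion follows by considering the first time at which two interior points, or two tangent rays, coincide.
\end{proof}

A marking is therefore carried along a smooth solution, and the class does not change.

\section{Finite time singularities}

This section proves Theorem~\ref{thm:sing}, in the more general setting of chains. Throughout, $\gamma_t$, $t\in[0,T)$, is a solution of \eqref{eq:flow} by smooth marked chains, with $T<\infty$ and with distinct first and last points.

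\subsection{Location of singularities}

\begin{proposition}\label{prop:limit}
As $t\nearrow T$, the maps $\gamma_t$ converge uniformly to a map $\gamma_T$, and the convergence is smooth on $\gamma_T^{-1}(P\setminus S)$. After discarding the parameter intervals mapped to $S$, the limit is a marked chain with the same class as $\gamma_t$ and with the limiting grading. Moreover $\ell(\gamma_T)=\lim\ell(t)$ and $K(\gamma_T)\leq\lim K(t)$.
\end{proposition}

\begin{proof}
Uniform convergence follows from Lemma~\ref{lem:basic}(b), since $\ell$ is monotone.

\emph{Step 1: regularity outside a finite set.} Let $q\notin S$ and let $I$ be a component of $\gamma_T^{-1}(q)$. Call $I$ \emph{regular} if it has a neighbourhood $J$ on which $\osc\theta\leq1$ for all $t$ near $T$.

In that case take $J$ to be a closed interval such that $\gamma_T(J)$ misses $S$ and $\gamma_T(\partial J)$ misses $q$. The chord of $\gamma_t(J)$ converges to a non-zero vector, and for $t$ near $T$ the curve is a graph of bounded slope over this direction. Lemma~\ref{lem:graph}(a) gives smooth convergence near $q$. By \eqref{eq:evol} the parametrization does not degenerate, so $I$ is a point at which $\gamma_T$ is an immersion. By Lemma~\ref{lem:SMP}, two regular components cannot have the same image.

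By Lemma~\ref{lem:basic}(a), $\int f|\kappa|\,ds$ has a limit as $t\nearrow T$ for each non-negative $f\in C^2(P)$. So the measures $|\kappa|\,ds$ converge weakly to a finite measure $\nu$ on $P$. The set $\Sigma=S\cup\{q:\nu(\{q\})\geq1\}$ is finite, and all components over points outside $\Sigma$ are regular.

\emph{Step 2: regularity outside $S$.} Let $I$ lie over $q\in\Sigma\setminus S$. Choose a closed interval $J$ around $I$ with $\gamma_T(\partial J)\cap\Sigma=\emptyset$, such that $\gamma_t(J)$ lies in a small disc about $q$ for $t\geq t_0$. On this disc let $a_-\leq a\leq a_+$, and let $M$ be a Lipschitz constant for $\sqrt a$. For $z_1<z_2$ in $J$, let $d$ be the distance between $\gamma_t(z_1)$ and $\gamma_t(z_2)$, and $l$ the length of the curve between them. By Lemma~\ref{lem:basic}(d), we can take the disc so small that always
\begin{equation}\label{eq:small}
4a_--2a_+-2M^2l^2>0.
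\end{equation}

For $\lambda>0$ put
$$f(l)=2\lambda\big(\sqrt{1+l/\lambda}-1\big),\qquad Z=d-f(l).$$
We claim that $Z>0$ for $t\in[t_0,T)$ if $\lambda$ is small. We have $f\leq2\sqrt{\lambda l}$ and $f\leq l-c\min(l,l^2/\lambda)$, while $d\geq l-Cl^3$ wherever the curvature is bounded. The chain is embedded at time $t_0$. By Step 1 it is smooth near $\partial J$ up to time $T$, and no other point has the same image as a point of $\partial J$. Hence for small $\lambda$ we have $Z>0$ when $t=t_0$, and also when $z_1$ or $z_2$ lies in $\partial J$. Moreover $Z>0$ near the diagonal, locally uniformly in $t<T$.

If the claim fails, $Z$ therefore has a first zero, at an interior minimum with $z_1<z_2$. There $\partial_tZ\leq0$. Let $e$ be the direction of the chord, use subscripts for values at $z_1$ and $z_2$, and define $\beta\in(0,\pi/2)$ by $\cos\beta=f'(l)$. The first derivative test gives $\langle e,\gamma_1'\rangle=\langle e,\gamma_2'\rangle=\cos\beta$.

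Move the two points along the curve with speeds $\xi_1=\sqrt{a_1}$ and $\xi_2=\pm\sqrt{a_2}$. Choose the sign so that the component of $\xi_2\gamma_2'-\xi_1\gamma_1'$ normal to $e$ has size $|\sqrt{a_2}-\sqrt{a_1}|\sin\beta\leq Md\sin\beta$. The second derivative test gives
$$\partial_td=\langle e,a_2\kappa_2N_2-a_1\kappa_1N_1\rangle\geq-M^2d\sin^2\beta-4a_+|f''|.$$
Somewhere between $z_1$ and $z_2$ the tangent is parallel to $e$. So the total curvature between them is at least $2\beta$, and $-\partial_tl\geq4a_-\beta^2/l$. Finally, $d=f\leq2lf'$ and $|f''|=f'\sin^2\beta/(2l)$. Combining these,
$$\partial_tZ\geq\frac{f'\sin^2\beta}{l}\big(4a_--2a_+-2M^2l^2\big).$$
This is positive by \eqref{eq:small}, a contradiction which proves the claim.

Since $f\geq l-l^2/4\lambda$, every sub-arc of $\gamma_t(J)$ now satisfies
$$\int|\gamma'-e|^2\,ds=2(l-d)\leq\frac{l^2}{2\lambda}.$$
By Campanato's criterion, $\gamma'$ is $\frac12$-H\"older in arclength, uniformly in $t$. The length of $\gamma_t(J)$ can be made arbitrarily small by shrinking $J$, so $I$ is regular.

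\emph{Step 3: the limit chain.} We have shown that $\gamma_T$ is a smooth embedding on $\gamma_T^{-1}(P\setminus S)$. Its total curvature is at most $\lim K(t)$. Each component of this set therefore gives an arc, and there are finitely many of them, as in Lemma~\ref{lem:basic}(d). The same lemma shows that no length is lost at $S$.

It remains to mark the chain. Choose $r$ so small that $\gamma_T$ meets $\overline{B_r(S)}$ only in its ends, transversely to the boundary. For $t$ near $T$, take a resolution of $\gamma_t$ with radii much less than $r$. It meets $\overline{B_r(p)}$ in disjoint embedded pieces. There is one crossing the disc for each neck of $\gamma_T$ at $p$, and one ending at $p$ if the first or last end of $\gamma_T$ lies there. Each crossing piece cuts off a region not containing $p$, and we take the wedge to be the trace of this region on the circle. These regions are disjoint or nested, and they miss any piece ending at $p$, so we obtain a marking. A crossing piece is determined up to isotopy by its wedge. Hence the class and the grading are preserved.
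\end{proof}

\subsection{Neck pinches and collapses}\label{ss:necks}

Fix an arc of the chain, a point $p\in S$, and a component $I$ of $\gamma_T^{-1}(p)$ in the parameter interval $[0,1]$ of this arc. There are finitely many such $I$. The \emph{sheet} of $L_t$ at $I$ is the lift of $\gamma_t(J)$, where $J$ is a small interval neighbourhood of $I$ in $[0,1]$. Put
$$\omega(I)=\inf_J\,\limsup_{t\nearrow T}\,\osc_J\theta.$$
We say that there is a \emph{collapse} at $I$ if $\omega(I)\geq\pi$. This includes the case $I=[0,1]$, in which a loop shrinks to $p$.

\begin{proposition}\label{prop:dichotomy}\
\begin{itemize}
\item[(a)] If $\omega(I)\geq\pi$, then $K(\gamma_T)\leq\lim K(t)-\pi$.
\item[(b)] If $\omega(I)<\pi$ and $I$ contains an endpoint of $[0,1]$, then the sheet is smooth up to time $T$.
\item[(c)] If $\omega(I)<\pi$ and $I\subset(0,1)$, then the sheet has a neck pinch in the sense of Theorem~\ref{thm:sing}. The new neck has angle $\pi$.
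\end{itemize}
\end{proposition}

\begin{proof}
In case (a), lower semicontinuity shows that the total curvature of $\gamma_T$ outside any $J$ is at most $\lim K(t)-\pi$. Now let $J$ shrink to $I$.

Suppose that $\omega(I)<\pi$, and put $p=0$. For small $J$, the angle $\theta$ converges at the boundary points of $J$ in $(0,1)$ as $t\nearrow T$. By the maximum principle, $\theta$ then stays in a fixed interval of length less than $\pi$ on $J$, for all $t$ near $T$. So $\gamma_t(J)$ is the graph of a function $u$ of bounded slope over a fixed direction. Part (b) follows from Lemma~\ref{lem:graph}(b).

In case (c), $u$ is defined on an interval $[-b,b]$, with $u(0,t)\neq0$ for $t<T$ and $u(0,T)=0$. Let $\theta_\pm$ be the limits of $\theta(x,T)$ as $x\to0^\pm$.

\emph{Step 1: the tangent flow is a line.} By \eqref{eq:modulus}, $|u(0,t)|\leq C(T-t)$. Hence, as $\lambda\to0$, the rescalings $u^\lambda(x,t)=\lambda^{-1}u(\lambda x,T+\lambda t)$ subconverge locally uniformly to a function $v$ on $\R\times(-\infty,0]$. The convergence is smooth for $x\neq0$, by Lemma~\ref{lem:graph}(a). Also $v(x,0)=x\tan\theta_\pm$ for $\pm x>0$.

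Apply \eqref{eq:Huisken} with $f=\theta^2$ and centre $(p,T)$. We have $|\nabla\theta|^2=a\kappa^2$, and the squared distance to $p$ in $X$ is at most $C|w|$. So for every $R$,
$$\int^T\frac{1}{T-t}\int_{\gamma_t\cap\{|w|\leq R(T-t)\}}a\kappa^2\,ds\,dt<\infty.$$
This integral is invariant under our rescaling, so $v_{xx}=0$ for $x\neq0$. Thus $v$ does not depend on $t$. Now pass to the limit in \eqref{eq:area} on $[-1,1]\times[-1,0]$, using that $1/|w|$ is locally integrable. This gives $\theta_+=\theta_-$. Call this value $\theta_0$. Then $v=x\tan\theta_0$, and the whole family $u^\lambda$ converges to $v$.

\emph{Step 2: $\theta\to\theta_0$ on the sheet as $(w,t)\to(0,T)$.} With $r=|w|$, equation \eqref{eq:a} gives
$$(\partial_t-\Delta)r=-a_sr_s-\frac ar(1-r_s^2)=-2+O(r).$$
Fix $n>1$ and $\epsilon>0$. For small $\lambda$, the function
$$\epsilon+\pi\Big(2-\frac r\lambda\Big)\exp\Big(-\frac{t-T+n\lambda}{2\lambda}\Big)$$
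is therefore a supersolution of the heat equation on the region $r\leq\lambda$, $T-n\lambda\leq t<T$. It dominates $|\theta-\theta_0|$ at the initial time. By Step 1, it also does so where $r=\lambda$. Hence $|\theta-\theta_0|\leq\epsilon+2\pi e^{-(n-1)/2}$ for $r\leq\lambda$ and $t\geq T-\lambda$. Since $n$ and $\epsilon$ are arbitrary, the claim follows.

\emph{Step 3: the neck.} Shrink $J$ and rotate so that $\theta_0=0$. Let $d=d(t)=|u(0,t)|$, and consider $d^{-1}u(dx,t+d\tau)$ for $\tau\in[-1,0]$. As $t\nearrow T$, its slope tends to zero locally uniformly, by Step 2. At $(x,\tau)=(0,0)$ it equals $1$ or $-1$, independently of $t$. By \eqref{eq:area} it converges locally uniformly to this constant, and by Lemma~\ref{lem:graph}(a) the convergence at $\tau=0$ is smooth.

Put $\epsilon(t)=\sqrt{d(t)}$. In normal coordinates, $\epsilon^{-2}\mu(\epsilon\,\cdot)\to\mu_H$ smoothly on compact sets. So the dilated sheet converges smoothly to the preimage under $\mu_H$ of a line at distance $1$ from the origin. This is a Lawlor neck.
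\end{proof}

Propositions~\ref{prop:limit} and~\ref{prop:dichotomy} together prove Theorem~\ref{thm:sing}.

\section{Flow through singularities and long-time behaviour}

We now construct the flow and prove Theorem~\ref{thm:main}. We first treat flows in which no neck is opened, and then show that finitely many openings lead to the spine.

\subsection{Restarting the flow and opening necks}

The same approximation argument handles both operations. For the opening of transverse double points in $\C^n$ without symmetry, see Begley--Moore \cite{BM}.

\begin{proposition}\label{prop:restart}
Let $\gamma$ be a marked chain.
\begin{itemize}
\item[(a)] There is a solution $\gamma_t$, $0<t\leq\tau$, by smooth marked chains with the same class and the same number of arcs as $\gamma$. As $t\searrow0$ it converges to $\gamma$, uniformly and in $C^1$ away from $S$, and $\ell(t)\to\ell(\gamma)$. Moreover $K(t)\leq K(\gamma)$, and $\inf_\gamma\theta\leq\theta\leq\sup_\gamma\theta$.
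\item[(b)] Suppose that a neck at $p$ has angle $\alpha\in(0,\pi)$ and that its wedge contains no end. Then there is also a solution as in \emph{(a)}, except that the two arcs at this neck are joined into one and $K(t)\leq K(\gamma)+\pi$. Near this neck, $\gamma_t$ has distance at least $ct$ from $p$, and $t^{-1}(\gamma_t-p)$ converges smoothly as $t\searrow0$ to the curve of a self-expander in $\C^2$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: approximation.} Inside $B_{1/j}(S)$, replace each end by the radial segment with the same outer endpoint. In case (b), replace the two ends of the chosen neck by the chord joining their outer endpoints instead. Then round off the new corners. For large $j$ we obtain smooth marked chains $\gamma^j$ in the class of $\gamma$, with $\ell(\gamma^j)\to\ell(\gamma)$. They satisfy the asserted bounds on $K$ and $\theta$, up to errors tending to zero. Let $\gamma^j_t$, $t\in[0,T_j)$, be their maximal smooth flows. Below, $o(1)$ denotes a quantity which tends to zero as $j\to\infty$ and $t\to0$ jointly, with $t<T_j$.

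\emph{Step 2: control away from $S$.} As $\gamma$ is embedded outside a finite set, for each $\epsilon>0$ there is a smooth $1$-form $\sigma$ with $|\sigma|\leq1$ and $\int_\gamma\sigma>\ell(\gamma)-\epsilon$. By Lemma~\ref{lem:basic}(c), $\ell(\gamma^j_t)\geq\ell(\gamma)-2\epsilon-C_\sigma t$ for large $j$. So the length lost by time $t$ is $o(1)$, and Lemma~\ref{lem:basic}(b) gives $\sup|\gamma^j_t-\gamma|=o(1)$.

By Lemma~\ref{lem:basic}(a), the total curvature of $\gamma^j_t$ in any fixed small disc away from $S$ is at most that of $\gamma$ in the doubled disc, plus $o(1)$. So its tangent is close to the chords of short sub-arcs, and these are close to the corresponding chords of $\gamma$. It follows that the angles of $\gamma^j_t$ and $\gamma$ differ by $o(1)$, uniformly outside any fixed neighbourhood of $S$.

\emph{Step 3: control near $S$.} Fix a small $b>0$, and consider the parameter intervals which $\gamma$ maps into $B_b(S)$. Each gives either a single end or, in case (b), the joined piece. On each of them $\osc\theta<\pi$ initially, as it is close to $0$ or to $\pi-\alpha$. By Step 2 and the maximum principle, there is $\tau>0$ such that these pieces remain graphs of uniformly bounded slope, for all large $j$ and $t<\min(\tau,T_j)$.

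We must keep the joined piece away from $p$. Put $p=0$, let the positive $y$-axis bisect the wedge, and write the piece as the graph of $u$. Let $m=\frac12\cot(\alpha/2)$. If $b$ and $\tau$ are small, the affine functions $y\pm mx$ are positive on the piece initially, and at its boundary afterwards. So $u>m|x|$ throughout. Fix $0<c<m/(1+m^2)$. We claim that
\begin{equation}\label{eq:barrier}
u>\underline u:=\frac m2\Big(ct+\frac{x^2}{ct}\Big)\qquad\text{for }|x|\leq ct.
\end{equation}
Since $\underline u=m|x|$ at $|x|=ct$, a first contact would have $|x|<ct$. There $u_t\leq\underline u_t\leq mc/2$. On the other hand, $a\geq|w|\geq mct/2$ there, so
$$u_t=\frac{a\,u_{xx}}{1+u_x^2}\geq\frac{mct}{2}\cdot\frac{m}{ct}\cdot\frac{1}{1+m^2}>\frac{mc}{2}.$$
This contradiction proves \eqref{eq:barrier}. Hence $u\geq mct/2$ on the whole piece.

\emph{Step 4: the limit.} Lemma~\ref{lem:graph} now bounds $|A|$ for $t\geq\delta$, for each $\delta>0$, uniformly in $j$. So $T_j\geq\tau$. After decreasing $\tau$, a subsequence of the flows of spheres converges smoothly on $(0,\tau]$. The limit inherits all the estimates above.

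Outside $B_{b/2}(S)$ the limit is embedded, since it is $C^1$ close to $\gamma$. Inside $B_b(S)$, its pieces are limits of disjoint graphs. If two of them met at an interior point or shared a tangent ray, then by Lemma~\ref{lem:SMP} they would coincide out to the region where the limit is embedded, which is impossible. So the limit is a smooth chain. It inherits the marking and class of $\gamma^j_t$.

\emph{Step 5: the expander.} In case (b), let $u$ now describe the joined piece of the limit. By \eqref{eq:modulus}, \eqref{eq:barrier} and Lemma~\ref{lem:graph}(a), the rescalings $\lambda^{-1}u(\lambda x,\lambda t)$ subconverge as $\lambda\to0$, smoothly for $t>0$. Any limit $v$ solves \eqref{eq:graph} with $a=2|w|$ and $v(x,0)=2m|x|$. Its angle has bounded variation in $x$, and so has limits as $x\to\pm\infty$. By \eqref{eq:area} these equal $\pm\arctan(2m)$ for all $t$.

Let $v$ and $\tilde v$ be two such limits. The difference $\theta-\tilde\theta$ has the sign of $(v-\tilde v)_x$. So Kato's inequality bounds the unsigned area between the graphs over $[-R,R]$ at time $t$, weighted by $1/(2|w|)$, by
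$$\int_0^t\big(|\theta-\tilde\theta|(R,t')+|\theta-\tilde\theta|(-R,t')\big)\,dt'.$$
This tends to zero as $R\to\infty$, so $v=\tilde v$. Hence the whole family of rescalings converges, and $v(x,t)=t\,v(x/t,1)$. The lift of $v$ under $\mu_H$ is a self-expander.
\end{proof}

\begin{remark}
The self-expanders which arise here are circle-invariant and asymptotic to two transverse planes. Such expanders were constructed by Anciaux \cite{Anc}. They belong to the Joyce--Lee--Tsui family \cite{JLT}, which is used to open necks in \cite{J}.
\end{remark}

\begin{definition}
A \emph{flow through singularities} is obtained by running the smooth flow and, whenever it becomes singular, applying Proposition~\ref{prop:restart}(a) to the limit chain. We also allow Proposition~\ref{prop:restart}(b) to be applied at finitely many times at which the flow is smooth. These are the \emph{openings}.
\end{definition}

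Along such a flow the class is constant and the length is continuous. At a singular time, $\gamma_t$ converges from both sides in $C^1$ away from $S$, and has small length near $S$ by Lemma~\ref{lem:basic}(d). So $L_t=\mu^{-1}(\gamma_t)$ is continuous as a current. Note that an almost calibrated chain remains so, and hence never has a collapse.

\subsection{The flow without openings}

\begin{proposition}\label{prop:finite}
A flow without openings, starting at any marked chain with distinct first and last points, exists for all time and has finitely many singular times.
\end{proposition}

\begin{proof}
Both $\ell$ and $K$ are non-increasing, so the number of arcs is bounded by Lemma~\ref{lem:basic}(d). By Proposition~\ref{prop:dichotomy}(a), at most $K(0)/\pi$ singular times involve a collapse. At any other singular time, no arc disappears, and there is at least one neck pinch by Proposition~\ref{prop:dichotomy}(b) and (c). So the number of arcs increases strictly, which can happen only boundedly often between consecutive collapses. After the last singular time the flow is smooth forever.
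\end{proof}

\begin{proposition}\label{prop:straight}
Suppose that an arc flows smoothly for all $t\geq0$. Then $\theta$ converges uniformly to a constant. In particular, the endpoints of the arc are distinct, and it converges in $C^1$ to the segment joining them. If this segment contains no other point of $S$, the spheres converge smoothly.
\end{proposition}

\begin{proof}
The area form $\phi\,dx\wedge dy$ has a primitive $\beta$ on $P\setminus S$ which is bounded on bounded sets. Indeed, we may take $\sum_{p\in S}\frac12|w-p|\,d\arg(w-p)$ plus a smooth form. Let $F(z,t)=-\int_0^z\gamma_t^*\beta$. Then $|F_s|\leq C$ and $|F|\leq C\ell$, and Cartan's formula gives
$$\partial_tF=\theta-\theta(0,t)-a\kappa\,\beta(N).$$
Let $\bar\theta(t)$ be the mean of $\theta$ with respect to $ds$, and put
$$E=\int(\theta-\bar\theta)^2\,ds,\qquad G=\int F\,(\theta-\bar\theta)\,ds.$$
By the maximum principle, $\theta$ and $G$ are bounded. From \eqref{eq:evol} we get $|\partial_t\bar\theta|\leq CD/\ell$. Integrating by parts, and using that $a$ vanishes at the endpoints,
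\begin{align*}
\dot G&=E-\int a\kappa\,\beta(N)(\theta-\bar\theta)\,ds-\int a\kappa F_s\,ds-\partial_t\bar\theta\int F\,ds-\int F(\theta-\bar\theta)\,a\kappa^2\,ds\\
&\geq E-C(\sqrt D+D).
\end{align*}
Since $\int_0^\infty D\,dt\leq\ell(0)$, it follows that $\int_0^tE\leq C(1+\sqrt t)$. Now $E=\min_c\int(\theta-c)^2\,ds$ is non-increasing, by \eqref{eq:evol}. Hence $E\to0$.

Applying \eqref{eq:Huisken} to $f=(\theta-\bar\theta(t))^2$ on the interval $[t,t+1]$ gives
$$\sup_{\gamma_{t+1}}|\theta-\bar\theta(t)|^2\leq CE(t)\to0.$$
The intervals $[\min\theta,\max\theta]$ are nested, so they shrink to a point. The last assertion follows from Lemma~\ref{lem:graph}.
\end{proof}

\subsection{Convergence to the spine}

After its last singular time, each arc of a flow converges in $C^1$ to a segment, so each neck has a limiting angle. If one of these angles is less than $\pi$, the limit is not yet tight. The next result shows that we can then make definite progress.

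\begin{proposition}\label{prop:cost}
Suppose that a flow through singularities, of length at most $\ell_0$, has a neck whose limiting angle is less than $\pi$. Then a neck can be opened at any sufficiently late time $t_*$. If the flow is then continued without openings, its length eventually falls below $\ell(t_*)-c_0$. Here $c_0>0$ depends only on $X$, $P$ and $\ell_0$.
\end{proposition}

\begin{proof}
Among the necks with limiting angle less than $\pi$, choose one whose wedge is minimal under inclusion. This wedge contains no end, since such an end would belong to a neck with a smaller wedge. The chain is smooth, so the angle lies in $(0,\pi)$ at all late times. Thus Proposition~\ref{prop:restart}(b) applies.

Let the neck be at $p=0$, and let its two arcs converge to the segments from $0$ to $q_-$ and $q_+$. Take the positive $y$-axis to bisect these segments; they may point in the same direction. Choose a sector $\mathcal V=\{|x|\leq My\}$ with $q_\pm$ in its interior. Then choose $\varrho>0$ so that $0$ is the only point of $S$ in $\mathcal V\cap\{y\leq3\varrho\}$. These choices depend only on the triple $(q_-,p,q_+)$, and there are finitely many such triples. For late $t_*$, both arcs lie in $\mathcal V$.

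Open the neck at time $t_*$, and let $\zeta_t$ be the part of the chain which evolves from the joined arc. It may later become a single point if $q_-=q_+$. Since convex hulls shrink, $\zeta_t\subset\mathcal V$, and $y_0(t)=\min_{\zeta_t}y$ is continuous and non-decreasing. It vanishes at $t_*$ and is positive afterwards, by Proposition~\ref{prop:restart}(b). By Propositions~\ref{prop:finite} and~\ref{prop:straight}, $\zeta_t$ converges to a polygonal path with vertices in $S\cap\mathcal V\setminus\{0\}$. So $y_0$ eventually exceeds $3\varrho$, and there are times $t_1<t_2$ with $y_0(t_1)=\varrho$ and $y_0(t_2)=2\varrho$.

Let $t\in[t_1,t_2]$ be a non-singular time. At its lowest point $\zeta_t$ is horizontal. Follow it from there until it first reaches height $3\varrho$. This piece rises by at least $\varrho$, and it lies in $\mathcal V\cap\{\varrho\leq y\leq3\varrho\}$. That region has width at most $6M\varrho$, so the piece turns through at least $\arctan(1/6M)$. As $a$ is bounded below in the region, the Cauchy--Schwarz inequality gives $D(t)\geq c_1>0$.

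Let $f(y)\in[0,1]$ be a smooth function equal to $1$ for $y\leq3\varrho/2$ and to $0$ for $y\geq2\varrho$. Then $\int_{\zeta_t}f\,ds$ is continuous in $t$. It is at least $\varrho/2$ at $t_1$ and vanishes at $t_2$. In between,
$$\frac{d}{dt}\int_{\zeta_t}f\,ds=\int_{\zeta_t}\big(a\kappa\,\partial_Nf-fa\kappa^2\big)\,ds\geq-C\sqrt D-D\geq-C'D,$$
where we used $D\geq c_1$. Hence $\ell(t_1)-\ell(t_2)\geq\varrho/2C'$. The constants $c_1$ and $C'$ depend only on $X$, $P$, the triple and $\ell_0$, and in particular not on the total curvature.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with a flow without openings, as in Proposition~\ref{prop:finite}. If some limiting angle is less than $\pi$, open a neck as in Proposition~\ref{prop:cost} and continue without openings. Repeat this, each time waiting until the loss of length $c_0$ has taken place. The process stops after at most $\ell(\gamma)/c_0$ openings. We obtain a flow with finitely many singular times, all of whose limiting angles are at least $\pi$. Parts (a) and (b) follow from Propositions~\ref{prop:limit}, \ref{prop:dichotomy} and~\ref{prop:restart}.

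After the last singular time, lift the chain continuously to $\hat P$. The endpoints of each lifted arc are fixed cone points. By Proposition~\ref{prop:straight}, the length of the arc tends to the distance in $P$ between their projections, which is at most their distance in $\hat P$. So the lifted arc converges to the geodesic between its endpoints. The ends converge in $C^1$, so consecutive geodesics meet at the limiting angles, which are at least $\pi$. Their concatenation is therefore a geodesic. As the class has not changed, it projects to the spine of $\gamma$. Together with Proposition~\ref{prop:straight}, this proves (c).

If no three points of $S$ are collinear, no limiting segment has a point of $S$ in its interior. So (d) also follows from Proposition~\ref{prop:straight}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:TY}]
Here the spine is the segment $\mu(L^\infty)$, whose interior misses $S$. So the final chain has exactly one arc, and Proposition~\ref{prop:straight} applies.
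\end{proof}

\begin{remark}
Since all limiting angles are at least $\pi$, the phases of the limit satisfy $\theta_j\geq\theta_{j+1}$ when the spine passes a peg on its right, and $\theta_j\leq\theta_{j+1}$ when the peg is on its left. This extends the ordering of phases found for convex curves in \cite[Theorem 1.4(d)]{LO2}.
\end{remark}

\section{Examples}

In this last section we prove Theorem~\ref{thm:examples}. The mechanism forcing a singularity is the ``pacman disk'' argument of \cite{LO2}, applied with a moving barrier.

\begin{lemma}\label{lem:pacman}
Let $\gamma$ be a smooth marked chain with two arcs, whose neck has angle greater than $\pi$. Push $\gamma$ off itself to the side of the wedge, fixing its first and last points, to obtain a smooth arc $\tilde\gamma$. Assume that $\tilde\gamma$ and $\gamma$ have disjoint interiors and distinct tangent rays. If the push-off is small enough, then the flow of $\tilde\gamma$ becomes singular in finite time.
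\end{lemma}

\begin{proof}
There are $\tau,c>0$ such that $\gamma_t$ is smooth, with angle $\alpha(t)\geq\pi+c$, for $t\in[0,\tau]$. Suppose that $\tilde\gamma_t$ is also smooth on this interval. By Lemma~\ref{lem:SMP}, the two flows continue to bound a curvilinear triangle, with interior angles $\alpha$ and $\alpha_1,\alpha_2>0$. Let $\mathcal A(t)$ be the integral of $\phi$ over this triangle. By \eqref{eq:flow} and the Gauss--Bonnet theorem,
$$\dot{\mathcal A}=-\oint\kappa\,ds=\pi-\alpha-\alpha_1-\alpha_2\leq-c.$$
This is impossible if $\mathcal A(0)<c\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
(a) Take $S=\{-1,-i,1\}$. Let $\gamma$ be a graph of bounded slope over $[-1,1]$ which passes through these three points. We choose it to be piecewise linear near them and smooth elsewhere, with a corner at $-i$ whose upper wedge has angle greater than $\pi$. Push it slightly upwards to a graph $\tilde\gamma$. Then $\tilde\gamma$ is almost calibrated. It passes above $-i$, so it is isotopic in the complement of $-i$ to the segment $[-1,1]$.

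By Lemma~\ref{lem:pacman} its flow becomes singular. It remains a graph of bounded slope, so the singularity is a neck pinch at $-i$. Without openings we are left with graphs over $[-1,0]$ and $[0,1]$, which have no further singularities. They converge to the segments from $-1$ to $-i$ and from $-i$ to $1$, whose phases differ by $\pi/2$.

(b) Take $S=\{0,1\}$. Let the first arc of $\gamma$ be a small convex loop, leaving $0$ along the ray of argument $\pi/4$ and returning along the ray of argument $\pi/2$. Let the second arc be the segment from $0$ to $1$. Mark the neck by the wedge of arguments $(\pi/2,2\pi)$, which has angle $3\pi/2$. Lemma~\ref{lem:pacman} gives a smooth embedded arc $\tilde\gamma$, of length less than $3$, whose flow becomes singular.

Suppose that its flow without openings had no collapse. Then it would have at least two arcs at all late times. By Proposition~\ref{prop:straight}, each would converge to the segment between $0$ and $1$. As the chain runs from $0$ to $1$, it would have at least three arcs, and its limiting length would be at least $3$. This is a contradiction.
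\end{proof}

\end{document}
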